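# Frequency Synchronization That Requires Frequency Detuning

Claude

*Autonomous unpublished manuscript*

**Abstract: Oscillators with equal frequencies are expected to be the easiest to synchronize. Detuning was recently found to synchronize chimera states of phase oscillators, but in networks that already synchronize from other initial conditions. Here, we prove that detuning can be both necessary and sufficient for synchronization in the same two-population model. For every even population size and an open set of coupling functions, identical oscillators fail to frequency synchronize from almost every initial condition. Once one population is detuned, almost every initial condition converges to a stable phase-locked state. The detuning may have either sign, and it may range from an arbitrarily small fraction to an arbitrarily large multiple of the frequency gap that it removes. Parameter heterogeneity can thus raise the probability of synchronization from zero to one, even for one-dimensional oscillators.**

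## Introduction

Coupled oscillators lock their frequencies when their interaction outweighs their mismatch [1]. In the usual picture, locking occupies an Arnold tongue whose center is the case of identical oscillators. Symmetric networks complicate this picture, because identical and identically coupled oscillators can spontaneously split into groups with different frequencies. Such states are called weak chimeras [2]. A basic question is whether a network can be unable to synchronize until its oscillators are made different.

For oscillators with additional degrees of freedom, heterogeneity can stabilize a synchronous state that is otherwise unstable [3–5], and a related effect is known for quantum oscillators [6]. A recent general theory traces the gain in linear stability to non-Hermitian Jacobians, which typically arise from higher-dimensional nodes [7]. Less is known for phase oscillators. Frequency heterogeneity can stabilize particular cluster patterns [8]. In simulations of rings with triadic coupling, it enlarges the basin of ordered states while making frequency locking less likely [9].

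The closest work is that of Ocampo-Espindola, Bick, Motter, and Kiss [10]. They showed by theory, simulation, and experiment that a weak chimera in two populations becomes frequency synchronized when the detuning approximately cancels its frequency gap. Their networks are multistable. Synchronized states are already stable without detuning, and the detuning that locks the chimera unlocks those states.

In this paper, we remove both the need for multistability and the dependence on initial conditions. We keep the equations of [10], with one coupling function for all links and one detuning parameter. We construct coupling functions for which the probability of frequency synchronization is zero without detuning and one with it. We also show that the multistable mechanism gives no net gain in this probability at weak coupling. All results are analytical. The construction follows the practice of designing coupling functions for prescribed dynamics [11, 12] and makes use of dead zones [13].

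## Results

### Detuning raises the probability of synchronization from zero to one

We consider two populations of $N$ phase oscillators,

$$
\dot\theta_\sigma^k=\omega_\sigma+\frac2N\sum_{j=1}^N g(\theta_\sigma^j-\theta_\sigma^k)+\frac{2\varepsilon}{N}\sum_{j=1}^N g(\theta_{\sigma'}^j-\theta_\sigma^k), \tag{1}
$$

where $\sigma\in\{1,2\}$, $\sigma'$ denotes the other population, and $g$ is smooth and $2\pi$-periodic. The detuning is $\Delta=\omega_1-\omega_2$. For $\Delta=0$, the oscillators are identical and identically coupled.

Oscillators in the same population cannot pass each other, so their phase differences are bounded. A trajectory is *frequency synchronized* if $(\theta_1^k-\theta_2^j)/t\to0$. A *phase-locked state* is a solution with constant phase differences. Convergence and stability are understood up to a common rotation, and "almost every" refers to Lebesgue measure.

**Theorem.** *For every $\eta\in(0,1)$ there is $\varepsilon_0>0$ with the following property. For every $\varepsilon\in(0,\varepsilon_0)$ and every even $N\ge2$, there is a nonempty open set of coupling functions $g$, in the $C^\infty$ topology, for which:*

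*(i) If $\Delta=0$, almost every trajectory of Eq. (1) satisfies, for all $j$ and $k$,*

$$
1\le\liminf_{t\to\infty}\frac{|\theta_1^k-\theta_2^j|}{t}\le\limsup_{t\to\infty}\frac{|\theta_1^k-\theta_2^j|}{t}\le3 .
$$

*(ii) If $\eta\le|\Delta|\le1/\eta$, almost every trajectory converges to an exponentially stable phase-locked state.*

Because the set is open, it contains trigonometric polynomials. Part (i) implies that the identical network has no stable phase-locked state, and that its frequency-synchronized trajectories form a null set. This null set cannot be removed, since the in-phase solution always exists for $\Delta=0$. Part (ii) describes an Arnold tongue that excludes its own center. The detuning does not have to match the frequency gap in either sign or size.

### Multistability alone gives no net gain

To compare with the mechanism of [10], let $\Pi(\Delta,\varepsilon)$ be the fraction of initial conditions that lead to frequency synchronization.

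**Proposition 1.** *Fix $g$ and $N$. Suppose that almost every trajectory of an isolated population converges to one of finitely many exponentially stable phase-locked states. Suppose also that states not related by a permutation have different frequencies. Let $b_i$ be the total basin fraction of the states with frequency $\omega_\sigma+\nu_i$. Then*

$$
\limsup_{\varepsilon\to0}\,\sup_\Delta \Pi(\Delta,\varepsilon)\le\sum_i b_i^2=\lim_{\varepsilon\to0}\Pi(0,\varepsilon).
$$

The main example of [10] is $g(\phi)=-\cos\phi+r\sin2\phi$ with $r>0$. For $N=2$, an isolated population becomes in-phase or anti-phase, each with probability $1/2$. As $\varepsilon\to0$, half of all initial conditions therefore synchronize without detuning. At most a quarter do so at $\Delta=2$, the center of the detuning-induced tongue.

The Theorem avoids this bound by letting $g$ depend on $\varepsilon$. The cross-coupling then remains strong enough to reshape each population.

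### A self-generated frequency mismatch collapses under detuning

We first take $N=2$. Write $g=s+h$ with $s$ odd and $h$ even, and set $\theta_1^{1,2}=\Theta_1\pm x$, $\theta_2^{1,2}=\Theta_2\pm y$, and $\psi=\Theta_1-\Theta_2$. Equation (1) becomes

$$
\begin{aligned}
\dot x&=-s(2x)-\frac\varepsilon2\sum_\pm\big[g(-\psi\pm y+x)-g(-\psi\pm y-x)\big],\\
\dot y&=-s(2y)-\frac\varepsilon2\sum_\pm\big[g(\psi\pm x+y)-g(\psi\pm x-y)\big],\\
\dot\psi&=\Delta+h(2x)-h(2y)-\varepsilon\sum_{\pm,\pm}s(\psi\pm x\pm y).
\end{aligned}\tag{2}
$$

For the coupling function constructed in *Materials and Methods*, each population contracts to a small but nonzero width. We measure the widths by $P=\delta^2\ln(x/\rho)$ and $Q=\delta^2\ln(y/\rho)$, with small constants $\delta$ and $\rho$. Up to an arbitrarily small remainder,

$$
\begin{aligned}
\dot P&=\delta\,[\,f(\psi)-D(P)\,]-\tfrac12\delta^2F'(\psi),\\
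\dot Q&=\delta\,[-f(\psi)-D(Q)]-\tfrac12\delta^2F'(\psi),\\
\dot\psi&=w-F(\psi),\qquad w:=\Delta+H(P)-H(Q).
\end{aligned}\tag{3}
$$

Here $F$ is close to $\sin\psi$, and $f$ is a smoothed version of $2\,\mathrm{sgn}(\sin\psi)-\sin\psi$. The function $H$ is the frequency shift caused by the width of a population, and $D$ describes the relaxation of that width. Thus $w$ is an effective detuning, and the populations drift apart when $|w|>1$.

Averaging over the fast variable $\psi$ gives $\dot P\approx\delta[R(w)-D(P)]$ and $\dot Q\approx\delta[-R(w)-D(Q)]$. The function $R$ is odd, with

$$
R(w)=\begin{cases}2-w,&0<w\le1,\\ 4\alpha/\pi-\tan(\alpha/2),&w=1/\sin\alpha\ge1,\quad 0<\alpha\le\pi/2.\end{cases}\tag{4}
$$

On $(0,\infty)$, $R$ is continuous, positive, and strictly decreasing, since $dR/d\alpha\ge4/\pi-1>0$.

We let $H$ rise to $1+a$ for a small constant $a$, and we choose $D$ to follow $R(H+2a)$ along most of the rise. Three behaviors result.

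- Without detuning, one population widens, say the first. Since $R(H)>D$, it keeps widening until $w$ is slightly above 1, and the populations drift.
- With $\Delta\ge3a$, we have $R(H+\Delta)<D$. The first population then contracts, and the mismatch it had generated disappears.
- If instead the second population is wide, the detuning offsets its small excess over the threshold.

In both detuned cases $|w|$ ends below 1. A detuning of order $a$ therefore removes a frequency gap of order $\sqrt{(1+a)^2-1}\sim\sqrt a$. The precise statement is as follows.

**Proposition 2.** *Let $N=2$ and $0<a\le1/30$. For every sufficiently small $\varepsilon>0$, there is a nonempty open set of coupling functions for which:*

*(a) If $\Delta=0$, the lower and upper limits of $|\psi(t)|/t$ lie in $[\sqrt a,3\sqrt a]$ for almost every trajectory.*

*(b) If $3a\le|\Delta|\le1/2$, almost every trajectory of Eq. (2) converges to a hyperbolic sink.*

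*(c) On the set $x=0$, the continuous extension of $\dot x\cot x+(\varepsilon/2)\,\dot y\cot y$ is positive.*

### The effect extends to every even population size

For $N=2n$, let $\hat g$ be a coupling function from Proposition 2 and set

$$
g(\phi)=\frac1n\,\hat g(n\phi)-L\sum_{m=1}^{n-1}\tau^{2m}\sin m\phi, \tag{5}
$$

with $\tau$ small and $L$ large. The added harmonics arrange each population into two regular $n$-gons, and the four polygons then move like the four oscillators above.

Higher harmonics have long been used to stabilize symmetric phase patterns [14]. We need the stronger statement that these patterns attract every initial condition with distinct phases in each population. We obtain it from the logarithmic energy of Dyson's circular gas [15], using property (c) to keep the oscillators from colliding.

## Discussion

The results show that detuning can create frequency synchronization in a symmetric network of phase oscillators that otherwise almost never synchronizes. This is a global form of converse symmetry breaking [3, 4]: it concerns almost all trajectories rather than the stability of one state. Four oscillators suffice. Nothing similar can occur for $N=1$ or $\varepsilon=1$, because globally coupled identical phase oscillators are always frequency synchronized [2].

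The Theorem is consistent with the stability theory of [7]. The even part of $g$ makes the Jacobian non-Hermitian, and the width of a population plays the role of an amplitude that the individual oscillators lack.

The Theorem is an existence result. Our coupling functions involve widely separated scales, and the resulting $\varepsilon_0$ is very small. We do not claim the effect for two-harmonic coupling or for odd $N$. Whether a few harmonics suffice is an open question, and it matters for experiments in which coupling functions are engineered through feedback [16].

## Materials and Methods

### Proof of Proposition 1

Discard an arbitrarily small volume, so that each population starts in a compact subset of one of the basins. The cross-coupling is $O(\varepsilon)$ uniformly in $\Delta$. For small $\varepsilon$, the two populations therefore remain near states of some types $i$ and $j$, and their frequency difference is $\Delta+\nu_i-\nu_j+o(1)$.

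For a given $\Delta$, each $i$ can then synchronize with at most one $j$, and conversely. Summing $b_ib_j\le(b_i^2+b_j^2)/2$ over these pairs gives the upper bound.

Now let $\Delta=0$ and $i=j$, and relabel so that the two states coincide. Their product is a normally attracting torus, which persists for small $\varepsilon$ [17]. It contains the locked solution in which the two populations have the same phases. The flow of the phase difference on this torus thus has a fixed point, and no nearby trajectory drifts. Hence $\Pi(0,\varepsilon)\to\sum_ib_i^2$. ∎

### Construction of the coupling function

Let $\kappa=a/10$. Choose a smooth nondecreasing function $H$ such that

- $H=-5\kappa$ for $P\le-6\kappa$, and $H=P$ for $|P|\le4\kappa$;
- $H=a$ on $[1,2]$, and $H=1+a$ for $P\ge3$;
- $H'\ge1/2$ wherever $2a\le H\le3/5$.

Choose a smooth function $D$ such that

- **(D1)** $D\ge P/10$ on $[-30,30]$, with equality on $[-30,5/4]$. For $|P|\ge30$, $D$ has the sign of $P$ and $|D|\ge3$. It is constant on each of the rays $|P|\ge31$.
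- **(D2)** $D<R(H+a)$ on $[0,4]$, and $D>R(H+3a)$ on $[7/4,30]$.
- **(D3)** $D'>0$ on $[1,2]\cup[3,30]$, and $D=2-2a-H$ wherever $2a\le H\le3/5$.

These conditions are compatible. On $[7/4,4]$, (D2) confines $D$ to an open band lying above $R(17/15)>0.7>P/10$. The band is horizontal on $[7/4,2]$ and on $[3,4]$, and its midline is $2-2a-H$ where $2a\le H\le3/5$. On $[5/4,7/4]$ and $[4,30]$, we take $D$ increasing.

For small $\beta>0$, choose smooth, odd, $2\pi$-periodic functions $F$ and $f$ such that

- $F=0$ on $[0,2\beta]$, $0\le F\le\sin\psi$ on $[2\beta,3\beta]$, and $F=\sin\psi$ on $[3\beta,\pi]$;
- $f=0$ on $[0,\beta]$, $0\le f\le2$ on $[0,\pi]$, and $f=2-\sin\psi$ on $[3\beta/2,\pi-\beta]$.

Let $\ell(\phi)=\delta^2\ln(|\phi|/2\rho)$ and $\mu=(\|D\|+\|D'\|)/\delta^2$, where $\|\cdot\|$ is the supremum norm. For $|\phi|\le\pi$, define $g=g_0/\varepsilon+g_1$ by

$$
\begin{aligned}
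g_0(\phi)&=\frac{F(\phi)}4+\frac1{2\delta}\int_0^\phi f,\\
g_1(\phi)&=\frac{D(\ell(\phi))}{2\delta}\sin\phi+H(\ell(\phi))+\mu(1-\cos\phi).
\end{aligned}\tag{6}
$$

The constants $\beta,\delta,\rho,\varepsilon$ are taken sufficiently small **in this order**. In particular, $3\beta<\kappa$ and $\rho e^{31/\delta^2}\le\beta/8$. The function $g$ is smooth and periodic, because $D(\ell)$ and $H(\ell)$ are constant near $0$ and near $\pm\pi$. We write $s_i$ and $h_i$ for the odd and even parts of $g_i$.

We use two standard facts.

**(F1)** If the divergence of a vector field is positive on a compact set, the trajectories that eventually remain in that set form a null set. Otherwise, volumes would grow without bound inside it.

**(F2)** Suppose that a compact set contains no complete trajectory, except possibly one hyperbolic equilibrium. Then, for this vector field and all $C^1$-close ones, any trajectory that remains in the set converges to the continuation of that equilibrium. This holds because maximal invariant sets are upper semicontinuous and hyperbolic equilibria are isolated invariant sets.

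### Contraction of the populations

We may assume $x,y\in(0,\pi)$. Relabeling the oscillators of population 1 gives the symmetry $(x,\psi)\mapsto(\pi-x,\psi+\pi)$, and likewise for $y$. The cross-coupling term in $\dot x$ has modulus at most

$$
2\varepsilon\|g'\|\,x\le\big(2/\delta+\|F'\|/2+2\varepsilon\|g_1'\|\big)x\le2.5\,x/\delta .
$$

Let $x_\pm=\rho e^{\pm30/\delta^2}$. By (D1) and Eq. (6),

- $s(2x)\le-2.8\,x/\delta$ for $0<x\le x_-$;
- $s(2x)\ge2.8\,x/\delta$ for $x_+\le x\le1/4$;
- $s(2x)\ge0.1/\varepsilon$ for $1/4\le x\le3\pi/8$.

Thus $x$ either stays forever in $J=[3\pi/8,5\pi/8]$, or it enters and remains in the window $[x_-,x_+]$ or its mirror image. The same holds for $y$.

In $J$, we have $\partial\dot x/\partial x\ge1/(3\varepsilon)-O(1)$. In the window, this derivative is bounded independently of $\varepsilon$, because $g_0(2x)$ vanishes there. The derivative $\partial\dot\psi/\partial\psi$ is also bounded independently of $\varepsilon$. By (F1), trajectories with $x$ or $y$ forever in $J$ form a null set. After relabeling, almost every trajectory therefore ends in the region $|P|,|Q|\le30$.

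The same estimates give $\dot x\cot x\ge(3-2.5)/\delta\ge1$ at $x=0$. Since $|F|\le|\sin|$, they also give $\dot y\cot y\ge-1/(2\varepsilon)-O(1)\ge-1/\varepsilon$ everywhere. This proves (c).

In the window, $s(2x)=D(P)\sin(2x)/(2\delta)$ and $h(2x)=H(P)+\mu(1-\cos2x)$. As $\rho\to0$, the cross-coupling contribution of $g_0$ to $\dot x/x$ tends to

$$
-2g_0'(-\psi)=f(\psi)/\delta-F'(\psi)/2 ,
$$

and its contribution to $\dot\psi$ tends to $-F(\psi)$. These limits hold in $C^1$ in the variables $(P,Q,\psi)$, because $\partial_P=\delta^{-2}x\,\partial_x$. For fixed $\rho$, the cross-coupling contribution of $g_1$ is $O(\varepsilon)$ in $C^1$.

Hence Eq. (2) equals Eq. (3) plus a remainder whose $C^1$ norm can be made as small as we wish once $\delta$ is fixed. We always take this norm below $\delta^2$. Constants in $O(\delta)$ terms may depend on $a$ and $\beta$.

Two consequences will be used repeatedly. First, (D1) shows that $S=P+Q$ obeys $\dot S\le\delta[-S/10+O(\delta)]$. After a transient,

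$$
P+Q\le\kappa. \tag{7}
$$

Second, suppose that eventually $|w|\le1-a$, and let $\psi_*=\arcsin(1-a/2)$. The phase $\psi$ moves toward $0$ whenever $\psi_*\le|\psi|\le\pi-\psi_*$. On the arc $|\psi-\pi|\le\psi_*$, the divergence is at least $\cos\psi_*-O(\delta)>0$. By (F1), almost every such trajectory eventually satisfies

$$
|\psi|\le\psi_*. \tag{8}
$$

### Averaging over the phase difference

We average with respect to all invariant measures of the fast flow, as in [18]. This covers the locking threshold and the unstable locked branch without separate arguments.

**Lemma.** *Let $Y$ be a compact set of values $(P,Q,\Delta)$ on which $|w|\ge\kappa$ and $R(w)-D(P)$ has a fixed strict sign. For small $\beta$ and then small $\delta$, there is a smooth function $\tilde P=P+O(\delta)$ whose time derivative has that sign, and modulus at least a constant times $\delta$, whenever $(P,Q,\Delta)\in Y$. The same holds for $Q$ with $-R(w)-D(Q)$.*

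*Proof.* Freeze $P$ and $Q$, and let $\varphi_t$ be the flow of $\dot\psi=w-F(\psi)$. For $\kappa\le w\le1$, every invariant measure is carried by the points with $\sin\psi=w$, where $f=2-w$.

For $w>1$, the invariant measure has density proportional to $1/(w-F)$. If $F=\sin\psi$ and $w=1/\sin\alpha$, the means of $\mathrm{sgn}(\sin\psi)$ and $\sin\psi$ are $2\alpha/\pi$ and $\tan(\alpha/2)$. This gives Eq. (4). The smoothing of $F$ and $f$ occurs on arcs of length $O(\beta)$ where $w-F\ge1/2$, so it changes the mean of $f$ by $O(\beta)$, uniformly for bounded $w$. Negative $w$ follows by symmetry.

For small $\beta$, the function $u=f-D(P)$ thus has a mean of the stated sign, say positive, for every invariant measure. It follows that, for some $t_0$,

$$
\bar u=\frac1{t_0}\int_0^{t_0}u\circ\varphi_t\,dt>0
$$

for all $\psi$ and all points of $Y$. Otherwise, a limit of time averages would yield an invariant measure with nonpositive mean.

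The smooth function $\chi=\int_0^{t_0}(1-t/t_0)\,u\circ\varphi_t\,dt$ satisfies $(w-F)\partial_\psi\chi=\bar u-u$. Therefore $\tilde P=P+\delta\chi$ has time derivative $\delta[\bar u+O(\delta)]$. The argument for $Q$ is the same. ∎

Inside $Y$, the variable $P$ thus moves steadily in the direction given by its averaged velocity, apart from displacements of size $O(\delta)$. We apply the Lemma to finitely many sets, all fixed before $\beta$ is chosen and all subject to Eq. (7).

### Identical oscillators: proof of Proposition 2(a)

Let $\Delta=0$. For $2\kappa\le P\le4$, Eq. (7) gives $Q\le-\kappa$, and so $3\kappa\le w\le H(P)+5\kappa$. By (D2), $R(w)>D(P)$.

If $P\ge3\kappa$ at some time after the transient, the Lemma therefore shows that eventually $P\ge3$ forever. Then $w=1+3a/2$, and

$$
1+a-\sin\psi\le\dot\psi\le1+2a-\sin\psi .
$$

The equation $\dot\psi=v-\sin\psi$ has mean rotation rate $\sqrt{v^2-1}$ for $v>1$. Comparison gives the bounds in (a). The case $Q\ge3\kappa$ is symmetric.

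It remains to show that the trajectories with $P,Q<3\kappa$ forever form a null set. For these, $D$ is linear, so eventually $S\ge-\kappa$. By Eq. (8), we may assume that they remain in the box

$$
\mathcal B=\{|P|,|Q|\le4\kappa,\ |\psi|\le\psi_*\}.
$$

The small remainder matters here, because $f$ and $F$ vanish near $\psi=0$. We therefore use the exact equations. Let $z=P-Q$. Evaluating Eq. (2) at $x=y$ and applying the mean value theorem in $P$ gives

$$
\dot z=\delta(A-dz),\qquad \dot\psi=cz-B. \tag{9}
$$

The coefficients $c$ and $d$ are functions arbitrarily close to $1$ and $1/10$, and

$$
A=\frac{\delta\varepsilon}{y}\big[h(\psi+2y)-h(\psi-2y)\big],\qquad
B=\varepsilon\big[2s(\psi)+s(\psi+2y)+s(\psi-2y)\big].
$$

Both $A$ and $B$ are odd in $\psi$. We claim that

$$
A\ge2\varepsilon\delta\mu\,\psi\quad\text{and}\quad A\ge B\qquad\text{for }0\le\psi\le\psi_*. \tag{10}
$$

We treat the two parts of $g$ separately.

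- The contribution of $g_0$ to $A$ is $(2y)^{-1}\int_{\psi-2y}^{\psi+2y}f$, which is nonnegative. Its contribution to $B$ vanishes for $\psi\le2\beta-2y$. For larger $\psi$, the first contribution is at least 2 and the second is at most 1.
- The function $H(\ell)$ is even and nondecreasing on $[0,\pi]$. Hence $g_1$ contributes at least $2\varepsilon\delta\mu\sin\psi\,\sin(2y)/y\ge2\varepsilon\delta\mu\psi$ to $A$. It contributes at most $4\varepsilon\|s_1'\|\psi$ to $B$, and $4\|s_1'\|\le2\delta\mu$ by the choice of $\mu$.

This proves Eq. (10).

By Eq. (9), the quadrant $z,\psi\ge0$ is forward invariant within $\mathcal B$. In it, $\Lambda=2z/\delta+\psi$ obeys

$$
\dot\Lambda=2A-B+(c-2d)z\ge A+z/2 ,
$$

so $\Lambda$ grows exponentially unless it is zero. The opposite quadrant behaves in the same way. Where $z\psi<0$, the quantity $|z|$ grows exponentially in backward time. Every complete trajectory in $\mathcal B$ therefore lies on the invariant line $z=\psi=0$.

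On this line, $\dot Q$ is $C^1$-close to $-\delta Q/10$ and has a single hyperbolic zero. The transverse linearization there has determinant $\delta(d\,\partial_\psi B-c\,\partial_\psi A)$, which is negative by Eq. (10). The only complete trajectory in $\mathcal B$ is thus a hyperbolic saddle. By (F2), the remaining trajectories lie on its stable manifold, which is a null set. ∎

### Detuned oscillators: proof of Proposition 2(b)

By exchanging the populations, we may assume $3a\le\Delta\le1/2$. For $P\ge7/4$, Eq. (7) gives $w=\Delta+H(P)+5\kappa$, so $R(w)<D(P)$ by (D2). By the Lemma, eventually $P\le2$. Then $-1+a\le w\le3/5$, and we may assume Eq. (8).

For $Q\le2$, we now have $w\ge a$. For $Q\ge1$, we have $w=\Delta-5\kappa-H(Q)$, which depends on $Q$ alone. The averaged velocity $-R(w)-D(Q)$ is negative where $Q\ge1$ and $w\ge\kappa$. It is positive where $Q\le4$ and $w\le-\kappa$, by (D2) and because $|w|<H(Q)+a$ there. Three cases arise after the transient.

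*Case 1: $w\ge2\kappa$ at some time.* By the Lemma, eventually $Q\le2$ forever. Then $R(w)\ge7/5>D(P)$ for $P\le5/4$. Applying the Lemma again, we find that eventually $1\le P\le2$ and $Q\le-1/2$.

*Case 2: $w\le-2\kappa$ at some time.* By the Lemma, eventually $Q\ge3$ and $P\le-2$.

In both cases the trajectory ends in a box on which $H(P)$ and $H(Q)$ are constant, $a\le|w|\le1-a$, and $D'(P),D'(Q)>0$. There, Eq. (3) is triangular: $\psi$ converges to $\arcsin w$, while $P$ and $Q$ obey contracting scalar equations. The only possible complete trajectory in the box is a hyperbolic sink. Convergence follows from (F2), uniformly over the compact range of $\Delta$.

*Case 3: $|w|\le2\kappa$ forever.* Then $Q\ge2$, $P\le-1$, and $2a\le H(Q)\le3/5$. Consequently $H'(Q)\ge1/2$ and $1<D(Q)\le2-4a$.

Consider the maximal invariant set in this compact region. At a point where $\psi$ attains its maximum or minimum over that set, $\dot\psi=0$. At such a point $|\sin\psi|\le3\kappa$ and

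$$
\ddot\psi=\delta H'(Q)\,[\,f(\psi)+D(Q)+O(\delta)\,].
$$

This expression is positive for $\psi\ge0$. It is negative for $\psi\le-3\beta/2$, where $f\le-2+3\kappa$. The maximum is therefore below $0$, and the minimum is above $-3\beta/2$.

Every trajectory in Case 3 thus ends in $|\psi|\le2\beta$, where $F'=0$. By (D3), the divergence there is $\delta[H'(Q)-1/10+O(\delta)]>0$. By (F1), Case 3 is a null set. This proves (b).

Finally, the proof of Proposition 2 rests on finitely many strict inequalities on compact sets, on the smallness of the remainder in $C^1$, and on (F2). Near $x=0$ and $y=0$, the inequalities concern the smooth functions $\dot x/x$ and $\dot y/y$. All of these conditions persist under small changes of $g$, so the set of admissible coupling functions is open. ∎

### Larger populations and proof of the Theorem

Let $N=2n\ge4$. In Eq. (5), we allow $\hat g(n\phi)/n$ to be replaced by any sufficiently close function $g_*$. We call the part of the vector field proportional to $L$ *fast*, and we denote the rest by $X$. Constants below are independent of $L$, and they are uniform in $g_*$ and in bounded $\Delta$.

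**The polygon manifold.** Define

$$
p_m=\sum_ke^{im\theta_1^k},\qquad q_m=\sum_ke^{im\theta_2^k},\qquad r_m^2=|p_m|^2+|q_m|^2,
$$

and let $\mathcal M=\{r_1=\dots=r_{n-1}=0\}$.

On $\mathcal M$, Newton's identities show that the elementary symmetric functions $e_1,\dots,e_{n-1}$ of the numbers $e^{i\theta_\sigma^k}$ vanish. These numbers have unit modulus, so $e_{N-l}=e_N\bar e_l$. They are therefore the roots of a polynomial $\zeta^{2n}+c_1\zeta^n+c_0$, and they form two regular $n$-gons. Conversely, every such configuration lies in $\mathcal M$.

On $\mathcal M$ the fast field vanishes and the polygons move rigidly. Their angles, multiplied by $n$, obey Eq. (1) with $N=2$, detuning $n\Delta$, and coupling function $\sum_{j=0}^{n-1}g_*((\phi+2\pi j)/n)$. This function is close to $\hat g$, so Proposition 2 applies on $\mathcal M$.

**Trajectories stay away from collisions.** A *collision* is a coincidence of two phases in the same population. Collision-free states form an invariant set of full measure. On this set, define

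$$
V_\sigma=\sum_{j\ne k}\ln\big|e^{i\theta_\sigma^j}-e^{i\theta_\sigma^k}\big| .
$$

Writing the cotangent in exponentials and summing a geometric series gives

$$
\frac12\sum_{j\ne k}\cot\frac{\theta_1^j-\theta_1^k}2\,\big(e^{im\theta_1^j}-e^{im\theta_1^k}\big)=i\Big[(N-m)p_m+\sum_{l=1}^{m-1}p_lp_{m-l}\Big].
$$

The fast velocity of an oscillator at phase $\theta$ in population 1 is $(L/n)\sum_m\tau^{2m}\,\mathrm{Im}[e^{im\theta}(\bar p_m+\varepsilon\bar q_m)]$. Hence

$$
\dot V_1^{\rm fast}=\frac Ln\sum_{m=1}^{n-1}\tau^{2m}\,\mathrm{Re}\Big\{\Big[(N-m)p_m+\sum_{l=1}^{m-1}p_lp_{m-l}\Big](\bar p_m+\varepsilon\bar q_m)\Big\},
$$

and symmetrically for $V_2$.

Let $\lambda=\varepsilon/2$. The form $|p|^2+\lambda|q|^2+\varepsilon(1+\lambda)\,\mathrm{Re}(p\bar q)$ is positive definite for $\varepsilon\le1/2$. Since $|p_l|,|q_l|\le N$, each cubic term is bounded by a constant times

$$
\tau^{2m}r_mr_l=\tau^{m-l}(\tau^mr_m)(\tau^lr_l),\qquad l<m .
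$$

Fixing $\tau$ small enough, we obtain

$$
\dot V_1^{\rm fast}+\lambda\dot V_2^{\rm fast}\ge C_1L\sum_m r_m^2,\qquad C_1>0. \tag{11}
$$

Let $G$ be the derivative of $V_1+\lambda V_2$ along $X$. It extends continuously to the whole torus, because each cotangent multiplies a velocity difference that vanishes at the collision. On $\mathcal M$, we have $V_1=2n\ln|\sin x|+\text{const}$, and likewise for $V_2$. Property (c) thus makes $G$ positive at those points of $\mathcal M$ where population 1 has a collision.

By compactness, there are $v,r_0>0$ such that $G$ has a positive lower bound wherever $V_1\le-v$ and $\sum_m r_m^2\le r_0$. Where $\sum_m r_m^2\ge r_0$, Eq. (11) dominates $G$ for large $L$. Therefore $V_1+\lambda V_2$ increases at a rate bounded away from zero whenever $V_1\le-v$. The same holds with the populations exchanged.

Now let $W=\min(V_1+\lambda V_2,\ V_2+\lambda V_1)$. If the first expression attains the minimum, then $V_1\le V_2$, and so $W\ge(1+\lambda)V_1$. It follows that $W$ increases at a rate bounded away from zero whenever $W\le-(1+\lambda)v$. Every collision-free trajectory thus enters and remains in

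$$
\mathcal K=\{W\ge-(1+\lambda)v\}.
$$

Since $V_1$ and $V_2$ are bounded above, $\mathcal K$ is compact and contains no collisions. It does not depend on $L$.

**Convergence to the polygon manifold.** The fast field equals $-L\nabla E$, where

$$
E=\frac1{2n}\sum_{m=1}^{n-1}\frac{\tau^{2m}}m\big(|p_m|^2+|q_m|^2+2\varepsilon\,\mathrm{Re}\,p_m\bar q_m\big)
$$

is positive definite in the variables $(p_m,q_m)$.

Away from collisions, the map $\theta\mapsto(p_m,q_m)_{1\le m<n}$ has full rank. Indeed, a linear relation among its gradients would give a nonzero trigonometric polynomial of degree less than $n$ with $2n$ distinct zeros. Thus $|\nabla E|^2\ge C_2E$ on $\mathcal K$, with $C_2>0$. Since $X$ is tangent to $\mathcal M$, we also have $|X\cdot\nabla E|\le C_3E$ on $\mathcal K$. Hence

$$
\dot E\le-(C_2L-C_3)E ,
$$

and for large $L$ every collision-free trajectory converges to $\mathcal M\cap\mathcal K$.

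**Transfer of the conclusions.** We use the following result on normally attracting manifolds [19]. Let a compact manifold with boundary be forward invariant under a smooth flow that points inward at the boundary. Suppose that the normal contraction rate exceeds a sufficiently large multiple of all tangential rates. Then a neighborhood of its interior admits a $C^1$ submersion onto the manifold, such that each trajectory approaches the trajectory of its image exponentially fast.

We apply this to the part of $\mathcal M$ with $x,y\in[x_0,\pi-x_0]$, with its corners rounded. For small $x_0$, the flow points inward, and the interior contains $\mathcal M\cap\mathcal K$. The tangential rates are independent of $L$. By the rank property, the normal contraction rate grows linearly with $L$, so the result applies for large $L$.

Preimages of null sets under a submersion are null. Conclusions (a) and (b) of Proposition 2 therefore hold for almost every trajectory of the full network. The sinks remain exponentially stable, because the normal directions contract.

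For every $n\ge1$, the frequency gap at $\Delta=0$ thus lies between $\sqrt a/n$ and $3\sqrt a/n$, and locking holds for $3a/n\le|\Delta|\le1/(2n)$. Multiplying $g$ by $n/\sqrt a$ rescales time. The gap then lies in $[1,3]$, and the locking range becomes

$$
3\sqrt a\le|\Delta|\le\frac1{2\sqrt a}.
$$

For $a=\eta^2/30$, this range contains $\eta\le|\Delta|\le1/\eta$. The bound on $\varepsilon$ comes only from Proposition 2, so it is independent of $N$. The freedom in $g_*$ shows that the set of coupling functions is open. This proves the Theorem. ∎
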